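\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\bI{{\mathbf I}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\Var}{Var}

\title{The asymptotic size of saturating Sperner families\\ on small ground sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:}
Let $\sat(n,k)$ be the least size of a family $\cF\subseteq 2^{[n]}$ that is maximal without a chain of $k+1$ sets. We determine $\sat(k+c,k)$ asymptotically for every fixed $c\ge0$. In particular $\sat(k,k)=(4+o(1))2^k/k$. Equivalently, a largest minimal cutset of $2^{[n]}$ misses $(4+o(1))2^n/n$ sets. We also determine the corresponding weak saturation numbers up to a factor $2+o(1)$. This answers a question of Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os, who asked for the two orders of magnitude when $c=0$.
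\end{quote}

\section{Introduction}

A saturation problem asks how small a structure can be if it avoids a forbidden configuration and is maximal with this property. For chains in the Boolean lattice the problem was posed by Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{GKLPPP}. Consider the following two conditions on a family $\cF\subseteq2^{[n]}$.
\begin{enumerate}
\item No $k+1$ members of $\cF$ form a chain.
\item Each $S\in2^{[n]}\setminus\cF$ forms a chain together with some $k$ members of $\cF$.
\end{enumerate}
The first condition defines \textit{$k$-Sperner} families, the second defines \textit{weakly saturating} $k$-Sperner families, and the two together define \textit{saturating} $k$-Sperner families. We write $\sat(n,k)$ and $\wsat(n,k)$ for the least size of a saturating and of a weakly saturating family.

The bounds
\[
\sat(k,k)\le\tfrac{15}{16}2^{k-1},\qquad
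\wsat(k,k)=O\Big(\frac{\log k}{k}2^k\Big),\qquad
\wsat(k+c,k)\ge\frac{2^{k+c}}{(k+c)^{c+1}}
\]
appear in \cite{GKLPPP}, the first one for $k\ge6$. The first open problem of that paper asks for the orders of magnitude of $\sat(k,k)$ and $\wsat(k,k)$, and whether they agree. Later work concentrated on ground sets much larger than $k$. In that range Morrison, Noel and Scott \cite{MNS} proved $\sat(n,k)\le 2^{(1-\varepsilon)k}$ and $\wsat(n,k)=2^{(1/2+o(1))k}$, and Martin and Veldt \cite{MV} improved the value of $\varepsilon$.

Two results stated in other terms bear on the case $n=k$. A \textit{cutset} is a family that meets every maximal chain of $2^{[n]}$, so $\cF$ is saturating $n$-Sperner exactly when $2^{[n]}\setminus\cF$ is a minimal cutset. F\"uredi, Griggs and Kleitman \cite{FGK} constructed minimal cutsets containing almost all sets, which means that $\sat(k,k)=o(2^k)$. Also, Pikhurko's Tur\'an systems \cite{P}, inserted into a construction of \cite{GKLPPP}, give $\wsat(k,k)=\Theta(2^k/k)$. As far as we know, the order of magnitude of $\sat(k,k)$ has remained open.

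Our main result is an asymptotic formula for every fixed value of $n-k$.

\begin{thm}\label{thm:main}
Fix $c\ge0$ and put $n=k+c$ and $r=\lfloor c/2\rfloor+1$. Let $\gamma=2$ if $c$ is even and $\gamma=1$ if $c$ is odd. Then, as $k\to\infty$,
\[
\sat(n,k)=(\gamma+o(1))\,r!\Big(\frac2n\Big)^r2^n.
\]
In particular, $\sat(k,k)=(4+o(1))2^k/k$.
\end{thm}

The weak saturation number has the same order of magnitude, but its leading constant can be smaller.

\begin{thm}\label{thm:weak}
The following hold as $k\to\infty$:

\textbf{(i)} $(\frac12-o(1))\sat(k+c,k)\le\wsat(k+c,k)\le\sat(k+c,k)$ for every fixed $c\ge0$,

\textbf{(ii)} $\wsat(k+1,k)=(\frac12+o(1))\sat(k+1,k)$.
\end{thm}

The method also applies when $n-k$ grows sublinearly.

\begin{thm}\label{thm:growing}
Let $n=k+c$ and $r=\lfloor c/2\rfloor+1$, where $c\to\infty$ and $c=o(k)$. Then $\sat(n,k)$ and $\wsat(n,k)$ are both of the form
\[
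\Big((1+o(1))\frac{2r}{en}\Big)^r2^n.
\]
\end{thm}

The lower bounds come from counting. The upper bounds rest on a statement about coverings. The \textit{density} of a family $\cC\subseteq2^X$ is $|\cC|/2^{|X|}$. We say that $\cC$ \textit{$R$-covers $S$ from below} if some $A\in\cC$ satisfies $A\subseteq S$ and $|S\setminus A|\le R$. Covering \textit{from above} is defined dually. Put
\[
v_R(m)=R!\,(2/m)^R.
\]
A family that $R$-covers almost all subsets of $[m]$ from one side has density at least $(1-o(1))v_R(m)$. We show that this bound can be attained from both sides by two families that are as far apart as possible.

\begin{thm}\label{thm:pair}
Fix $R\ge1$ and $\eta>0$. For all large $m$ there are families $\cL,\cU\subseteq2^{[m]}$ such that

\textbf{(a)} if $A\in\cL$, $B\in\cU$ and $A\subseteq B$, then $|B\setminus A|\ge2R$,

\textbf{(b)} the densities of $\cL$ and $\cU$ sum to at most $(2+\eta)v_R(m)$,

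\textbf{(c)} all but at most $\eta2^m$ sets are $R$-covered both from below by $\cL$ and from above by $\cU$.
\end{thm}

One-sided coverings of the right order of magnitude were found by Cooper, Ellis and Kahng \cite{CEK}; see \cite{P,GKPW} for recent work on the closely related Tur\'an systems. We need both the sharp constant and the separation (a), and we construct the families from scratch.

In Section~\ref{sec:bounds} we deduce Theorems~\ref{thm:main}--\ref{thm:growing} from Theorem~\ref{thm:pair}. In Section~\ref{sec:cover} we prove Theorem~\ref{thm:pair} by a semi-random construction guided by the divisor class group of a Hermitian curve.

\section{Bounds on $\sat(n,k)$ and $\wsat(n,k)$}\label{sec:bounds}

We use two known results on covering codes. The second is needed only for Theorem~\ref{thm:weak}\,(ii).

\begin{thm}[Cooper, Ellis, Kahng \cite{CEK}]\label{thm:cek}
For every fixed $\rho$ there is a family of density $O(m^{-\rho})$ that $\rho$-covers every subset of $[m]$ from above. By complementation, the same holds from below.
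\end{thm}

\begin{thm}[Kabatiansky, Panchenko \cite{KP}]\label{thm:kp}
There is a family of density $(1+o(1))/m$ in $2^{[m]}$ such that every subset of $[m]$ is within Hamming distance $1$ of one of its members.
\end{thm}

Our saturating families will be obtained from integer-valued functions. A \textit{profile of height $D$} on a set $X$ is a function $d:2^X\to\{0,\dots,D\}$ that increases by at most $1$ when an element is added to its argument. Equivalently, the function
\[
a(S)=|S|-d(S)
\]
is non-decreasing under inclusion. A set $S$ is \textit{regular} if there are sets $A\subsetneq S\subsetneq B$ with $a(A)=a(B)$ and $d(A)<D/2<d(B)$. The \textit{cost} of the profile is the density of the family of sets that are not regular.

The next lemma combines several profiles, in the spirit of the product construction of \cite{MNS}.

\begin{lem}\label{lem:transfer}
Let $n\ge k$ and $D=n-k+2$. Let $[n]=X_1\cup\dots\cup X_N\cup Z$ be a partition with $t=|Z|\ge4D$. Suppose that $X_i$ carries a profile $d_i$ of height $D_i$ and cost $\varepsilon_i$, where $\sum_iD_i\le D$. Then
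\[
\sat(n,k)\le\big(\varepsilon_1\cdots\varepsilon_N+2e^{-t/8}\big)2^n.
\]
\end{lem}

\begin{proof}
Let $X=[n]\setminus Z$. For $P\subseteq X$ write $P_i=P\cap X_i$, $a_i(P_i)=|P_i|-d_i(P_i)$, $d(P)=\sum_id_i(P_i)$ and $a(P)=|P|-d(P)$. Call a subset of $X_i$ \textit{minimal} if all its proper subsets have smaller $a_i$, and \textit{maximal} if all its proper supersets in $X_i$ have larger $a_i$.

Let $\cA$ consist of the sets $A\subseteq X$ for which every $A_i$ is minimal and, for some $i$, the set $A_i$ is not maximal and $d_i(A_i)<D_i/2$. Let $\cB$ consist of the sets $B\subseteq X$ for which every $B_j$ is maximal and, for some $j$, the set $B_j$ is not minimal and $d_j(B_j)>D_j/2$. Thus $d<D$ on $\cA$ and $d>0$ on $\cB$. We claim that
\begin{equation}\label{eq:two}
A\in\cA,\quad B\in\cB,\quad B\subseteq A\quad\Longrightarrow\quad a(A)\ge a(B)+2.
\end{equation}
Take $i$ and $j$ as in the two definitions. Then $A_i\ne B_i$ and $A_j\ne B_j$. By minimality, each part in which $A$ and $B$ differ contributes at least $1$ to $a(A)-a(B)$, which settles the case $i\ne j$. If $i=j$, that part contributes $|A_i\setminus B_i|+d_i(B_i)-d_i(A_i)\ge2$. This proves \eqref{eq:two}. In particular $\cA\cap\cB=\emptyset$.

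Let $\cF_0$ consist of the following sets $P\cup Q$, where $P\subseteq X$ and $Q\subseteq Z$. We assign a rank to each of them.
\[
\begin{array}{c|l|l}
\text{kind}&\text{condition}&\text{rank}\\ \hline
\text{I}&Q=\emptyset&|P|\\
\text{II}&P\in\cA,\ \ 1\le|Q|-d(P)\le t-D&a(P)+|Q|\\
\text{III}&P\in\cB,\ \ 1\le|Q|-d(P)+1\le t-D&a(P)+|Q|+1\\
\text{IV}&Q=Z&|P|+t-D+1
\end{array}
\]
In kinds II and III we have $\emptyset\ne Q\ne Z$, so the four kinds are disjoint. All ranks lie between $0$ and $n-D+1=k-1$.

The rank increases strictly along proper inclusions. If one of the two sets is of kind I or IV, this holds because the rank of a set of kind II or III lies between $|P|+1$ and $|P|+t-D$. For two sets of kind II it follows from minimality, and for two sets of kind III from maximality. For kind II below kind III it follows from the monotonicity of $a$, and for kind III below kind II from \eqref{eq:two}. Hence $\cF_0$ is $k$-Sperner. Extend it arbitrarily to a saturating $k$-Sperner family $\cF$.

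Consider $S=P\cup Q$ such that $D<|Q|<t-D$ and some $P_i$ is regular. Start from the two sets that witness this regularity, and from $P_j$ for $j\ne i$. Passing in each part to a minimal subset and a maximal superset with the same value of $a_j$, we find $A\in\cA$ and $B\in\cB$ with $A\subsetneq P\subsetneq B$ and $a(A)=a(B)$. Now concatenate the following chains of $\cF_0$:
\begin{itemize}
\item sets of kind I from $\emptyset$ to $A$, one of each size,
\item nested sets $A\cup Q'$ with $Q'\subseteq Q$ and $|Q'|=d(A)+1,\dots,|Q|$,
\item nested sets $B\cup Q'$ with $Q'\supseteq Q$ and $|Q'|=|Q|,\dots,t-D-1+d(B)$,
\item sets of kind IV from $B\cup Z$ to $[n]$, one of each size.
\end{itemize}
The result contains a set of each of the $k$ ranks, and $S$ lies strictly between its consecutive members $A\cup Q$ and $B\cup Q$. Therefore $S\notin\cF$.

So a member $P\cup Q$ of $\cF$ either has no regular $P_i$ or satisfies $\big||Q|-t/2\big|\ge t/4$. These two families have densities $\varepsilon_1\cdots\varepsilon_N$ and, by Hoeffding's inequality, at most $2e^{-t/8}$.
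\end{proof}

\begin{lem}\label{lem:profile}
Fix $R\ge1$. As $m\to\infty$, an $m$-element set carries

\textbf{(i)} a profile of height $2R+1$ and cost at most $(1+o(1))v_R(m)$,

\textbf{(ii)} a profile of height $2R$ and cost at most $(2+o(1))v_R(m)$.
\end{lem}

\begin{proof}
Fix small $\delta,\eta>0$. In both parts we apply Theorem~\ref{thm:pair} on a subset $X_0$ of at least $(1-2\delta)m$ elements, obtaining $\cL$ and $\cU$. We write $C$ for constants that depend only on $R$ and $\delta$. At the end we let $m\to\infty$, then $\eta\to0$, and then $\delta\to0$.

For \textbf{(i)}, split the ground set into $X_0,X_1,X_2$ with $|X_1|=|X_2|=\lfloor\delta m\rfloor$. By complementation we may assume that $|\cL|\le|\cU|$. By Theorem~\ref{thm:cek}, choose $\cC_1\subseteq2^{X_1}$ that $R$-covers all sets from below, and $\cC_2\subseteq2^{X_2}$ that $(R+1)$-covers all sets from above. Following the semi-direct sum of \cite{CEK}, let $\cC$ consist of the sets $S\subseteq X_0\cup X_1$ such that either $S\cap X_0\in\cL$, or $S\cap X_0$ is not $R$-covered from below by $\cL$ and $S\cap X_1\in\cC_1$. Then $\cC$ $R$-covers every subset of $X_0\cup X_1$ from below.

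Let $\alpha(S)$ be the least number of deletions that take $S\setminus X_2$ into $\cC$, and $\beta(S)$ the least number of additions that take $S\cap X_2$ into $\cC_2$. Then $d=\alpha+R+1-\beta$ is a profile of height $2R+1$. If $\alpha(S),\beta(S)\ge1$, these deletions and additions produce sets $A$ and $B$ that show $S$ to be regular. So the cost is at most the sum of the densities of $\cC$ and $\cC_2$, which is at most
\[
(1+\eta)v_R(|X_0|)+C\eta m^{-R}+Cm^{-R-1}.
\]
This proves (i).

For \textbf{(ii)}, put $H=4R+2$. Split the ground set into $X_0$ and sets $X_i^-,X_i^+$ $(1\le i\le H)$ of size $\lfloor\delta m/H\rfloor$. Now let $\alpha(S)$ be the least number of deletions that take $S\cap X_0$ into $\cL$, and $\beta(S)$ the least number of additions that take it into $\cU$. These numbers may be infinite, and $\alpha+\beta\ge2R$ by (a). Put
\[
g_0=\max(R-\beta,0)-\max(R-\alpha,0).
\]
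At most one of the two maxima is non-zero.

On each $X_i^-$ take a family from Theorem~\ref{thm:cek} that $3R$-covers from below, and on each $X_i^+$ one that $3R$-covers from above. Let $g_i^-(S)$ be $3R$ minus the least number of deletions that take $S\cap X_i^-$ into the first family. Let $g_i^+(S)$ be $3R$ minus the least number of additions that take $S\cap X_i^+$ into the second. Put
\[
g_i=g_i^+-g_i^-,\qquad w=|g_0|+\sum_{i=1}^H(g_i^-+g_i^+).
\]
For a uniformly random $S$, the variables $|g_0|$ and $g_i^\pm$ are independent, bounded and non-negative. Each is at least $j$ with probability $O(m^{-j})$, because the sets within distance $\rho-j$ of a family of density $O(m^{-\rho})$ have density $O(m^{-j})$. Hence
\begin{equation}\label{eq:weight}
\PP(w>R)=O(m^{-R-1}).
\end{equation}

Call the index $0$ \textit{low} if $\alpha\le R$ and \textit{high} if $\beta\le R$. Call an index $i\ge1$ \textit{low} if $g_i\le0$ and \textit{high} if $g_i\ge0$. An index can be both. For $1\le i\le H$ define
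\[
\chi_i=\begin{cases}
1&\text{if $g_i<0$ and $i-1$ is low,}\\
-1&\text{if $g_i>0$ and $i-1$ is high,}\\
0&\text{otherwise,}
\end{cases}
\qquad\qquad f=g_0+\sum_{i=1}^H(g_i+\chi_i),
\]
and put $\chi_{H+1}=0$. The term $g_1$ takes care of the sets missed by $\cL$ or $\cU$, and $\chi_1$ weakens it where it is not needed. Each later term repairs the side effects of the preceding correction. Note that $|g_i+\chi_i|\le|g_i|$, with equality only if $\chi_i=0$.

\begin{cl}\label{clm:lip}
Adding an element $x$ to $S$ increases $f$ by at most $1$.
\end{cl}

\begin{proof}
Let $S'=S\cup\{x\}$. Suppose first that $x\in X_0$, so that only $g_0$ and $\chi_1$ can change. We have $\alpha(S')\le\alpha(S)+1$ and $\beta(S')\ge\beta(S)-1$. Thus $g_0$ could increase by more than $1$ only if $\alpha(S)<R$ and $\beta(S')<R$, and this would give $\alpha(S')+\beta(S')<2R$. The term $\chi_1$ increases by at most $1$. It does so only if $\alpha(S)>R\ge\alpha(S')$ or $\beta(S)\le R<\beta(S')$, and in both cases $g_0(S)\ge0\ge g_0(S')$.

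Now let $x\in X_i^-\cup X_i^+$. Only $g_i,\chi_i,\chi_{i+1}$ can change, and $g_i$ increases by at most $1$. Both $\chi_i$ and $\chi_{i+1}$ are non-increasing functions of $g_i$, so we may assume that $g_i$ decreases. If it decreases by $1$, then $\chi_i+\chi_{i+1}$ increases by at most $2$. If it decreases by at least $2$, then $\chi_i+\chi_{i+1}$ increases by at most $3$.
\end{proof}

\begin{cl}\label{clm:down}
If $w(S)\le2R$ and $\alpha(S)>0$, then some element can be deleted from $S$ so that $f$ decreases by $1$ and $w$ increases by $1$.
\end{cl}

\begin{proof}
Since $g_i^-<3R$, for every $i\ge1$ there is a deletion in $X_i^-$ that lowers $g_i$ by $1$ and raises $w$ by $1$. It has the required effect if it leaves $\chi_i$ and $\chi_{i+1}$ unchanged. This is the case if $g_i\notin\{0,1\}$, since the sign of $g_i$ is then preserved. It is also the case if $2\le i\le H-1$ and $(g_{i-1},g_i,g_{i+1})=(1,0,0)$.

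Suppose that neither situation occurs. Then $g_1,\dots,g_H$ is a sequence of zeros and ones, and each one at a position at most $H-2$ is followed by another within two steps. A one in position $1$ or $2$ would force at least $2R+1$ ones, contrary to $w\le2R$. So $g_1=g_2=0$. If $\alpha>R$, then lowering $g_1$ keeps $\chi_1=\chi_2=0$. If $0<\alpha\le R$, then $g_0=\alpha-R$, and a deletion in $X_0$ that lowers $\alpha$ by $1$ works, as $\chi_1$ remains $0$.
\end{proof}

By Claim~\ref{clm:lip}, $d=R+\max(-R,\min(R,f))$ is a profile of height $2R$. We show that every $S$ with $w(S)\le R$ and $|f(S)|<R$ is regular.

Whenever $\alpha=0$ we have $g_0=-R$, and hence $f\le-R+(w-R)$. In particular $\alpha(S)>0$. Apply Claim~\ref{clm:down} once, and then repeatedly as long as $f\ge0$. This is possible: while $f\ge0$ we have made at most $R-1$ deletions, so $w\le2R-1$, and therefore $\alpha>0$. We end with a set $A\subsetneq S$ such that $f(A)=f(S)-|S\setminus A|$ and $-R\le f(A)<0$. The definitions are symmetric under exchanging deletions with additions, $\alpha$ with $\beta$, $g_i^-$ with $g_i^+$, and $f$ with $-f$. So there is also a set $B\supsetneq S$ with $f(B)=f(S)+|B\setminus S|$ and $0<f(B)\le R$. Thus $S$ is regular.

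It remains to count the sets with $w\le R$ and $|f|\ge R$. Suppose that $w\le R$ and $f\le-R$. Then equality holds throughout $-f\le|g_0|+\sum_i|g_i+\chi_i|\le w\le R$. So all $\chi_i$ vanish and all of $g_0,\dots,g_H$ are non-positive. Every index $i\ge1$ is then low, which forces $g_2=\dots=g_H=0$. If $g_1=0$, then $g_0=-R$, that is, $S\cap X_0\in\cL$. If $g_1<0$, then $\chi_1=0$ gives $\alpha>R$, so $g_0=0$ and $g_1^-\ge R$. By (c) and independence, the latter case has probability at most $C\eta m^{-R}$. The case $f\ge R$ is symmetric. Together with \eqref{eq:weight} and (b), this bounds the cost by
\[
(2+\eta)v_R(|X_0|)+2C\eta m^{-R}+O(m^{-R-1}),
\]
and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:weak}\,(i)]
Put $V=v_r(n)2^n$. The number $D=c+2$ equals $2r$ if $c$ is even and $2r+1$ if $c$ is odd. Apply Lemma~\ref{lem:transfer} with $N=1$, $t=\lceil\sqrt n\rceil$ and the profile of height $D$ from Lemma~\ref{lem:profile}. This gives $\sat(n,k)\le(\gamma+o(1))V$.

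For the lower bounds let $\cF$ be weakly saturating. We may assume that $|\cF|\le2V$. Let $\cF^-$ consist of the members $A$ of $\cF$ that are the top of a chain in $\cF$ with all the sizes $0,1,\dots,|A|$. Let $\cF^+$ consist of the members $B$ that are the bottom of a chain in $\cF$ with all the sizes $|B|,\dots,n$.

Call $S$ \textit{central} if $\big||S|-n/2\big|\le n^{2/3}$. Since $|\cF|n^{r-1}=o(2^n)$, all but $o(2^n)$ sets are central and at Hamming distance at least $r$ from $\cF$. Take such a set $S$, and a chain formed by $S$ and $k$ members of $\cF$. This chain misses exactly $c$ of the sizes $0,\dots,n$, among them the $r-1$ sizes just below $|S|$ and the $r-1$ sizes just above it. If it misses no other size below $|S|$, then $S$ is obtained by adding $r$ elements to a member of $\cF^-$. If it misses no other size above $|S|$, then $S$ is obtained by deleting $r$ elements from a member of $\cF^+$. Both alternatives hold if $c=2r-2$, and at least one holds if $c=2r-1$.

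A given set produces at most $(1+o(1))(n/2)^r/r!$ central sets by $r$ additions, and likewise by $r$ deletions. Therefore
\[
|\cF^-|+|\cF^+|\ge(\gamma-o(1))V.
\]
This shows that $\wsat(n,k)\ge(\gamma/2-o(1))V$. If $\cF$ is also $k$-Sperner, then $\cF^-$ and $\cF^+$ are disjoint, since a common member would lie in a chain of $n+1$ members of $\cF$. Hence $\sat(n,k)\ge(\gamma-o(1))V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}\,(ii)]
Let $n=k+1$. By what we have proved, it suffices to find a weakly saturating family of density $(1+o(1))/n$. Split $[n]$ into $X$ and $Z$ with $|Z|=\lceil\sqrt n\rceil$. Let $\cG\subseteq2^X$ be the union of the family from Theorem~\ref{thm:kp} and the two families from Theorem~\ref{thm:cek} with $\rho=2$. The family
\[
\cF=\{S\subseteq[n]:S\cap X\in\cG\ \text{ or }\ S\cap Z\in\{\emptyset,Z\}\}
\]
has the required density. Let $S=P\cup Q\notin\cF$, where $P\subseteq X$ and $Q\subseteq Z$. Then $P$ has a neighbour in $\cG$ and is $2$-covered from the other side. So there are $A,B\in\cG$ with $A\subsetneq P\subsetneq B$ and $|B\setminus A|\le3$. Adding one element at a time, we can go inside $\cF$ from $\emptyset$ through $A$ to $A\cup Q$, and from $B\cup Q$ through $B\cup Z$ to $[n]$. Together with $S$ these sets form a chain that misses at most one size, so it has at least $k+1$ members.
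\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Fix $R$. Put $t_0=\lceil12\sqrt{rn}\,\rceil$ and $b=\lfloor(n-t_0)/r\rfloor$. Then $t_0\ge4(c+2)$ and $b=(1+o(1))n/r\to\infty$. Write $r=jR+j'$ with $0\le j'<R$. Apply Lemma~\ref{lem:transfer} with $j$ parts of size $Rb$ and height $2R$, and $j'$ parts of size $b$ and height $2$. Take the profiles from Lemma~\ref{lem:profile}\,(ii), and put all remaining elements into $Z$. For large $n$ we get
\[
\frac{\sat(n,k)}{2^n}\le3^R\Big(\frac{3\,R!}{R^R}\Big)^{j}\Big(\frac2b\Big)^r+2\Big(e^{-\frac32\sqrt{n/r}}\Big)^r.
\]
We have $e^{-\frac32\sqrt{n/r}}=o(r/n)$, and $(3\,R!/R^R)^{1/R}\to1/e$ as $R\to\infty$. The upper bound follows by taking $r$th roots.

Now let $\cF$ be weakly saturating and let $S\notin\cF$ be central. A chain of $k+1$ sets misses $c<2r$ sizes, so $S$ is comparable to a member of $\cF$ at distance at most $r$. Put $n'=\lfloor n/2+n^{2/3}+r\rfloor$. A given set is comparable to, and within distance $r$ of, at most $2\sum_{i\le r}\binom{n'}i\le2(en'/r)^r$ central sets. Hence $|\cF|\ge(\frac12-o(1))\big(r/(en')\big)^r2^n$, which gives the lower bound.
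\end{proof}

\section{Separated coverings}\label{sec:cover}

In this section we prove Theorem~\ref{thm:pair}. The radius $R$ is fixed throughout. The ground set will be a union of $M$ disjoint \textit{blocks} $X_1,\dots,X_M$ of size $b$, where $M$ is a large constant and $b\to\infty$. The \textit{type} of a set $S$ is the vector $(|S\cap X_i|)_{i\le M}\in\ZZ^M$. We write $\one_J$ for the characteristic vector of $J\subseteq[M]$. A \textit{transversal} of $J$ is a set consisting of one element from each block $X_j$ with $j\in J$.

We would like to choose the members of $\cL$ in rounds, as in R\"odl's nibble \cite{R}, admitting a set only if the sets it is meant to cover are still uncovered. As it stands, this imposes an unbounded number of conditions on each set. We shall arrange that the condition for $A\cup Y$ depends only on the blocks that $Y$ meets, so that boundedly many conditions remain.

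To this end each type $\pi$ receives a list $T(\pi)$ of blocks in which sets of that type may delete elements. We need $T(\sigma+\one_J)\setminus J$ to be essentially independent of $J$. For a function $T:\ZZ^M\to2^{[M]}$ and $\sigma\in\ZZ^M$, put
\[
\cO(\sigma)=\big\{T(\sigma+\one_J)\setminus J:\ |J|=R,\ J\subseteq T(\sigma+\one_J)\big\}.
\]

The lists come from effective divisors on a curve. Divisor classes were used earlier as check sums for constant weight codes by Xing and Ling \cite{XL}. We need the following standard facts, for which see \cite[Chapters 1, 5 and 6]{St}.

\begin{thm}\label{thm:herm}
Let $\ell$ be a prime and $q=\ell^2$. The Hermitian curve $y^\ell+y=x^{\ell+1}$ over $\FF_q$ has genus $g=\ell(\ell-1)/2$ and $\ell^3+1$ rational points. It has $h=(1+\ell)^{2g}$ divisor classes of each degree, and every class of degree $g$ contains an effective divisor. The numbers $A_j$ of effective divisors of degree $j$ satisfy
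\[
\sum_{j\ge0}A_jt^j=\frac{(1+\ell t)^{2g}}{(1-t)(1-qt)}.
\]
\end{thm}

\begin{lem}\label{lem:lists}
For every $N\ge1$ and $\varepsilon>0$ there are integers $M$ and $K\ge RN$, and a random function $T:\ZZ^M\to2^{[M]}$ whose non-empty values have at least $K$ elements, such that

\textbf{(i)} $\PP(T(\pi)=\emptyset)\le\varepsilon$ for every $\pi$,

\textbf{(ii)} $\EE|\cO(\sigma)|\le(1+\varepsilon)\binom KR R!/M^R$ for every $\sigma$.
\end{lem}

\begin{proof}
Take the curve of Theorem~\ref{thm:herm}, with rational points $P_1,\dots,P_M$. In this proof $o(1)$ refers to $\ell\to\infty$. We have
\begin{equation}\label{eq:div}
A_j=\sum_{i\le j}\binom{2g}i\ell^i\,\frac{q^{j-i+1}-1}{q-1}
\le\frac{q^{j+1}}{q-1}\Big(1+\frac1\ell\Big)^{2g}
=\frac q{q-1}\,hq^{j-g}.
\end{equation}
Let $\xi$ be a binomial variable with parameters $2g$ and $1/(\ell+1)$. The same formula and Markov's inequality give
\[
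A_{g-1}\ge q^{g-1}\sum_{i<g}\binom{2g}i\ell^{-i}=\frac hq\,\PP(\xi<g)=(1-o(1))\frac hq.
\]
Also $h\le A_g\le(1+o(1))h$.

A uniformly random effective divisor of degree $g$ contains $P_i$ with probability $A_{g-1}/A_g=(1+o(1))/q$. It contains $P_i+P_j$ with probability $A_{g-2}/A_g\le(1+o(1))/q^2$, also when $i=j$. We have $M/q=(1+o(1))\ell\to\infty$ and $M/q^2\to0$. By Chebyshev's inequality and a union bound, with probability $1-o(1)$ such a divisor contains $(1+o(1))\ell$ rational points, all with multiplicity one.

Fix $\delta\in(0,1)$ with $(1-\delta)^{-R}<1+\varepsilon$, and put $K=\lfloor(1-\delta)\ell\rfloor$. Fix an effective representative of each class of degree $g$. Choose a class $E$ of degree $g$ uniformly at random, and let $\Delta(\pi)$ be the representative of
\[
E+\sum_{i=1}^M\pi_i(P_i-P_1).
\]
Let $T(\pi)$ be the set of indices $i$ such that $P_i$ has multiplicity one in $\Delta(\pi)$, provided there are at least $K$ of them. Otherwise let $T(\pi)=\emptyset$. The divisor $\Delta(\pi)$ is uniformly distributed on $h=(1-o(1))A_g$ of the effective divisors of degree $g$. So (i) holds for large $\ell$.

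Suppose that $|J|=R$ and $J\subseteq T(\sigma+\one_J)$. Then $\Delta(\sigma+\one_J)-\sum_{j\in J}P_j$ is effective, and its rational points of multiplicity one are indexed by $T(\sigma+\one_J)\setminus J$. It belongs to the class
\[
E+\sum_i\sigma_i(P_i-P_1)-RP_1,
\]
which does not depend on $J$ and is uniform among the classes of degree $g-R$. Hence, by \eqref{eq:div},
\[
\EE|\cO(\sigma)|\le A_{g-R}/h\le(1+o(1))q^{-R}.
\]
Since $\binom KRR!/M^R=((1-\delta)^R+o(1))q^{-R}$, part (ii) holds for large $\ell$. So does $K\ge RN$.
\end{proof}

Next comes the semi-random construction. We carry it out inside a prescribed set $\Lambda$ of types, which will later provide the separation. A type $\pi$ is \textit{balanced} if $|\pi_i-b/2|\le b^{2/3}$ for all $i$. By a \textit{sequence in $T$} we mean a sequence of pairwise disjoint $R$-subsets of $T$.

\begin{lem}\label{lem:nibble}
Fix $M$, $N$, $K\ge RN$ and $\theta\in(0,1)$. Let $\Lambda\subseteq\ZZ^M$. Let $T:\ZZ^M\to2^{[M]}$ be such that, whenever $T(\pi)\ne\emptyset$, the type $\pi$ is balanced and $|T(\pi)|\ge K$. Then there is a random family $\cL$ of sets with types in $\Lambda$ that has the following properties.

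\textbf{(i)} A set of type $\sigma\in\Lambda$ belongs to $\cL$ with probability at most
\[
\bigg(\frac{N\theta\,|\cO(\sigma)|}{\binom KR}+o(1)\bigg)\Big(\frac2b\Big)^R.
\]

\textbf{(ii)} Let $S$ have type $\pi$ with $T(\pi)\ne\emptyset$. Let $\nu$ be the number of indices $s$ with $\pi-\one_{I_s}\in\Lambda$, where $(I_1,\dots,I_N)$ is a uniformly random sequence in $T(\pi)$. Then $\cL$ fails to $R$-cover $S$ from below with probability at most
\[
\sqrt\theta+\EE|1-\theta\nu|+o(1).
\]

The error terms tend to $0$ as $b\to\infty$, uniformly in $T$, $\Lambda$ and the sets concerned.
\end{lem}

\begin{proof}
Call a set $S$ of type $\pi$ \textit{active} if $T(\pi)\ne\emptyset$. Its \textit{context} is the pair consisting of $\pi$ and the trace of $S$ on the blocks outside $T(\pi)$. For each context, independently, choose a uniformly random sequence $(I_1,\dots,I_N)$ in $T(\pi)$. We call it the \textit{schedule} of every set with that context. If $|T(\pi)|=j$, the schedule begins with a given sequence of length $s$ with probability
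\[
\omega(j,s)=\prod_{i=0}^{s-1}\binom{j-iR}{R}^{-1}.
\]

For $1\le s\le N$, a \textit{station of round $s$} is a tuple $p=(\sigma,O,I_1,\dots,I_{s-1})$, where $\sigma\in\Lambda$, $O\in\cO(\sigma)$ and $(I_1,\dots,I_{s-1})$ is a sequence in $O$. Its \textit{hidden blocks} are those indexed by $O\setminus(I_1\cup\dots\cup I_{s-1})$. Its set of \textit{directions} is
\[
\cJ_p=\{J:\ |J|=R,\ J\cap O=\emptyset,\ T(\sigma+\one_J)=O\cup J\}.
\]
Round by round we shall define, for each station $p$, a family $\cL_p$ of sets of type $\sigma$ such that
\begin{equation}\label{eq:hidden}
\parbox{0.82\textwidth}{whether a set of type $\sigma$ belongs to $\cL_p$ does not depend on its trace on the hidden blocks of $p$.}
\end{equation}
The family $\cL$ is the union of all the $\cL_p$.

Let $S$ be an active set with type $\pi$ and schedule $(I_1,\dots,I_N)$. If $\pi-\one_{I_s}\in\Lambda$, then in round $s$ the set $S$ \textit{visits} the station
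\[
p=(\pi-\one_{I_s},\,T(\pi)\setminus I_s,\,I_1,\dots,I_{s-1}),
\]
which has $I_s$ as a direction. We say that $S$ is \textit{hit} in round $s$ if it visits $p$ and $S\setminus Y\in\cL_p$ for some transversal $Y\subseteq S$ of $I_s$. For a sequence $\bI=(I_1,I_2,\dots)$ in $T(\pi)$ of length $|\bI|$ between $s$ and $N$, let $E_s(S,\bI)$ be the event that the schedule of $S$ begins with $\bI$ and $S$ is not hit in rounds $1,\dots,s$. If \eqref{eq:hidden} holds in these rounds, then
\begin{equation}\label{eq:event}
\parbox{0.82\textwidth}{among sets $S$ of type $\pi$, the event $E_s(S,\bI)$ does not depend on the trace of $S$ on the blocks indexed by $T(\pi)\setminus(I_1\cup\dots\cup I_s)$.}
\end{equation}
We shall see that the probability of $E_s(S,\bI)$ is close to the following quantity. Let $u_0=1$ and $u_{j+1}=u_je^{-\theta/u_j}$. Let $\nu_s(\pi,\bI)$ be the number of $i\le s$ with $\pi-\one_{I_i}\in\Lambda$, and put
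\[
\psi_s(\pi,\bI)=\omega(|T(\pi)|,|\bI|)\,u_{\nu_s(\pi,\bI)}.
\]

We now define round $s$. Let $p=(\sigma,O,I_1,\dots,I_{s-1})$ be a station. For $J\in\cJ_p$ write $\bI_J=(I_1,\dots,I_{s-1},J)$ and $\psi_J=\psi_{s-1}(\sigma+\one_J,\bI_J)$. For a set $A$ of type $\sigma$, let $A^J$ be any set obtained by adding to $A$ a transversal of $J$ disjoint from $A$. Call $A$ \textit{free} for $p$ if $E_{s-1}(A^J,\bI_J)$ holds for every $J\in\cJ_p$. By \eqref{eq:event}, this depends neither on the choice of the sets $A^J$ nor on the trace of $A$ on the hidden blocks.

For each station $p$, and each possible trace of a set of type $\sigma$ outside the hidden blocks, toss an independent coin with success probability $\kappa_p(2/b)^R$, where
\[
\kappa_p=\theta\,\omega(|O|+R,s)\prod_{J\in\cJ_p}\psi_J^{-1}.
\]
The numbers $\kappa_p$ are bounded in terms of $M$, $N$ and $\theta$, so this is possible for large $b$. Let $\cL_p$ consist of the free sets whose coin succeeds. Then \eqref{eq:hidden} holds, and the construction is complete.

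\begin{cl}\label{clm:indep}
Fix $0\le s\le N$ and $j\ge1$. Let $S_1,\dots,S_j$ be active sets with pairwise distinct contexts and with types $\pi^1,\dots,\pi^j$. Let $\bI^i$ be a sequence in $T(\pi^i)$ of length between $s$ and $N$. Then, uniformly in these choices,
\[
\PP\Big(\bigcap_{i=1}^jE_s(S_i,\bI^i)\Big)=\prod_{i=1}^j\psi_s(\pi^i,\bI^i)+o(1).
\]
\end{cl}

\begin{proof}
We use induction on $s$, for all $j$ at once. The case $s=0$ is the independence of the schedules. Let $s\ge1$.

Consider one of the sets, say $S$ with type $\pi$ and sequence $\bI$. Suppose that $\pi-\one_{I_s}\in\Lambda$, and let $p=(\sigma,O,I_1,\dots,I_{s-1})$ be the corresponding station. There are $(1+o(1))(b/2)^R$ transversals $Y\subseteq S$ of $I_s$. For each of them put
\[
F_Y=\bigcap_{J\in\cJ_p\setminus\{I_s\}}E_{s-1}\big((S\setminus Y)^J,\bI_J\big).
\]
We may take $(S\setminus Y)^{I_s}=S$. So on the event $E_{s-1}(S,\bI)$, the set $S\setminus Y$ is free for $p$ exactly when $F_Y$ holds.

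Sets $(S\setminus Y)^J$ belonging to different directions $J$ have different types. If $Y\cap Y'=\emptyset$ and $J\ne I_s$, then $(S\setminus Y)^J$ and $(S\setminus Y')^J$ differ on the blocks indexed by the non-empty set $I_s\setminus J$. This set is disjoint from $T(\sigma+\one_J)=O\cup J$, so the two contexts differ. Put $\Psi=\prod_{J\in\cJ_p\setminus\{I_s\}}\psi_J$. By induction, $\PP(F_Y)=\Psi+o(1)$, and $\PP(F_Y\cap F_{Y'})=\Psi^2+o(1)$ for disjoint $Y,Y'$. All but an $O(1/b)$ fraction of the pairs $Y,Y'$ are disjoint. By Chebyshev's inequality, with probability $1-o(1)$ the number of $Y$ for which $F_Y$ holds is $(\Psi+o(1))(b/2)^R$.

Now condition on the schedules and on the coins of rounds $1,\dots,s-1$. Assume that all the events $E_{s-1}(S_i,\bI^i)$ hold, and that the last estimate holds for every $S_i$ that visits a station in round $s$. Such a set $S$ is hit exactly when the coin of one of the free sets $S\setminus Y$ succeeds. These coins are distinct, since the blocks of $I_s$ are not hidden. Their success probabilities are $O(b^{-R})$ each and sum to
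\[
\kappa_p\Psi+o(1)=\theta/u_{\nu_{s-1}(\pi,\bI)}+o(1).
\]

Two of our sets, $S$ and $S'$, share only $O(b^{R-1})$ coins. To see this we may assume that they visit the same station, with directions $I_s$ and $I'_s$. If $I_s\ne I'_s$, take $i\in I_s\setminus I'_s$. A common coin requires $(S\setminus Y)\cap X_i=S'\cap X_i$, which determines one element of $Y$. If $I_s=I'_s$, then $S$ and $S'$ have the same type $\pi$, so they differ on a block outside $T(\pi)$. That block is neither hidden nor altered, and there is no common coin.

Thus the conditional probability that no $S_i$ is hit in round $s$ is, up to $o(1)$, the product of the numbers $\exp(-\theta/u_{\nu_{s-1}(\pi^i,\bI^i)})$ over the sets that visit a station. The claim follows from the induction hypothesis and the recursion defining the sequence $u$.
\end{proof}

By Claim~\ref{clm:indep}, a set of type $\sigma$ is free for $p$ with probability $\prod_{J\in\cJ_p}\psi_J+o(1)$. Hence it lies in $\cL_p$ with probability $(\theta\,\omega(|O|+R,s)+o(1))(2/b)^R$. For given $\sigma$, $O$ and $s$ there are $1/\omega(|O|,s-1)$ stations, and
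\[
\frac{\omega(|O|+R,s)}{\omega(|O|,s-1)}=\binom{|O|+R}{R}^{-1}\le\binom KR^{-1}.
\]
Summing over $O$ and $s$ proves (i).

By Claim~\ref{clm:indep} again, the set $S$ in (ii) is never hit with probability $\EE u_\nu+o(1)$. So it suffices to check that $u_j\le\sqrt\theta+|1-\theta j|$ for all $j$. We may assume that $u_j>\sqrt\theta$. The sequence $u$ is decreasing, so for every $i<j$ we have
\[
u_{i+1}\le u_i-\theta+\frac{\theta^2}{2u_i}\le u_i-\theta(1-\sqrt\theta).
\]
Therefore $u_j\le1-\theta j(1-\sqrt\theta)=\sqrt\theta+(1-\sqrt\theta)(1-\theta j)$, as required.
\end{proof}

It remains to choose the permitted types. We use power sums as check sums, as Graham and Sloane \cite{GS} did for constant weight codes. The separation is the familiar fact that a Reed--Solomon code with $2R$ check symbols has cosets of minimum weight $2R$.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $\varepsilon>0$ be small. Let $z$ be a large odd prime, $G=\FF_z^{2R}$ and $\mathbf e=(0,\dots,0,1)\in G$. A \textit{random weight} is a vector
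\[
\lambda\,(1,x,\dots,x^{2R-1})
\]
with $\lambda,x\in\FF_z$ independent and uniform. By the Vandermonde determinant, any set of at most $2R$ distinct vectors $(1,x,\dots,x^{2R-1})$ is linearly independent. Fewer than $2R$ of them remain independent after the last coordinate is removed, so $\mathbf e$ is not in their span. Put
\[
\Gamma=\{\mu\mathbf e:1\le\mu\le(z-1)/2\},\qquad \rho=|\Gamma|/|G|.
\]
Note that $\Gamma$ and $-\Gamma$ are disjoint.

For $y\in G$ let $\varphi(y)$ be the probability that $y$ minus a sum of $R$ independent random weights lies in $\Gamma$. For uniform $y$ we have $\EE\varphi=\rho$. A random weight has the same distribution as its negative, so
\[
\EE\varphi^2=|G|^{-1}\sum_{a,a'\in\Gamma}\PP(W=a-a'),
\]
where $W$ is a sum of $2R$ independent random weights. Condition on the $2R$ values of $x$, and suppose that $j$ of them are distinct. Then $W$ is uniform on a subspace of dimension $j$, which contains $\mathbf e$ only if $j=2R$. Hence $\PP(W=a-a')\le z^{-2R}$ for $a\ne a'$. There are at most $(2R)^{2R}$ patterns of equalities among the values of $x$, and a pattern with $j$ classes has probability at most $z^{j-2R}$. Hence $\PP(W=0)\le(2R)^{2R}z^{-2R}$. It follows that
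\[
\Var\varphi\le(2R)^{2R}\rho^2/|\Gamma|\le\varepsilon^2\rho^2
\]
if $z$ is large enough. Fix such a $z$. Then fix $N$ so that $\theta=1/(N\rho)\le\varepsilon^2$, and take $M$, $K$ and $T$ from Lemma~\ref{lem:lists}.

We may assume that $m=Mb$. Indeed, fewer than $M$ surplus elements can be handled by letting membership in $\cL$ and $\cU$ ignore them, and this changes $v_R(m)$ only by a factor $1+o(1)$. Redefine $T(\pi)=\emptyset$ for unbalanced $\pi$. This can only shrink the families $\cO(\sigma)$, and it affects $o(2^m)$ sets.

Independently of $T$ and of each other, choose random weights $w_1,\dots,w_M$ and a uniform $\tau\in G$. Put
\[
\Phi(\pi)=\tau+\sum_{i=1}^M\pi_iw_i,\qquad\Lambda=\{\sigma:\Phi(\sigma)\in\Gamma\}.
\]
Let $\cL$ be the random family that Lemma~\ref{lem:nibble} gives for $T$ and $\Lambda$. Each type lies in $\Lambda$ with probability $\rho$, independently of $T$. So for large $b$ the expected density of $\cL$ is at most
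\[
\Big(\rho N\theta(1+\varepsilon)\frac{R!}{M^R}+o(1)\Big)\Big(\frac2b\Big)^R\le(1+2\varepsilon)v_R(m).
\]

Next fix a balanced type $\pi$. Condition on a non-empty value of $T(\pi)$ and on the sequence $(I_1,\dots,I_N)$ in Lemma~\ref{lem:nibble}\,(ii). The vector $y=\Phi(\pi)$ is uniform and independent of $w_1,\dots,w_M$. The sets $I_s$ are disjoint, so given $y$ the variable $\nu$ is binomial with parameters $N$ and $\varphi(y)$. Therefore
\[
\EE(\theta\nu)=1,\qquad\Var(\theta\nu)\le\theta^2(N\rho+N^2\Var\varphi)\le2\varepsilon^2,
\]
and $\EE|1-\theta\nu|\le2\varepsilon$. By Lemma~\ref{lem:lists}\,(i) and Lemma~\ref{lem:nibble}\,(ii), the sets that $\cL$ does not $R$-cover from below have expected density at most $\varepsilon+\sqrt\theta+2\varepsilon+o(1)\le5\varepsilon$.

To construct $\cU$, repeat the construction with the same weights and with $\tau'=-\tau-b\sum_iw_i$ in place of $\tau$, and take the complements of the resulting sets. The vector $\tau'$ is again uniform and independent of $T$ and the weights. So $\cU$ satisfies the same two estimates, now for covering from above. If $B\in\cU$ has type $\pi$, then
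\[
-\Phi(\pi)=\tau'+\sum_i(b-\pi_i)w_i\in\Gamma.
\]
Suppose that $A\in\cL$ has type $\sigma$ and $A\subseteq B$. Then $\Phi(\sigma)\in\Gamma$ and $\Phi(\pi)\in-\Gamma$, so $\Phi(\pi)-\Phi(\sigma)$ is a non-zero multiple of $\mathbf e$. It is also a sum of $|B\setminus A|$ weights. Hence $|B\setminus A|\ge2R$, and (a) holds for every outcome.

By Markov's inequality, (b) fails with probability at most $(2+4\varepsilon)/(2+\eta)$, and (c) fails with probability at most $10\varepsilon/\eta$. If $\varepsilon$ is small enough in terms of $\eta$, these two bounds sum to less than $1$. So some outcome satisfies (a), (b) and (c).
\end{proof}

\section{Final remarks and open problems}

We close with three questions that our arguments leave open.
\begin{itemize}
\item
Is $\wsat(k+c,k)=(\frac12+o(1))\sat(k+c,k)$ for every fixed $c$? We proved this only for $c=1$. For $c=0$ it would require a single family of density $(2+o(1))/k$ that $1$-covers almost all subsets of $[k]$ from both sides.
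\item
What is the exponential growth rate of $\sat(n,k)$ when $n/k$ tends to a constant greater than $1$? The proof of Theorem~\ref{thm:growing} uses parts that are much larger than the heights of their profiles, and such parts are not available in that range.
\item
How large is $\sat(k,k)-2^{k+2}/k$? Our construction takes several limits in succession and gives no useful estimate for this difference.
\end{itemize}

\end{document}
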